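\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dist}{\mathrm{dist}_R}
\newcommand{\RL}{\mathbb{R}}
\newcommand{\IN}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Improved Sum-Difference Inequalities\\
for Differential Entropy and Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em sum-difference inequality},
$h(X+Y)+h(X)+h(Y)\le 3h(X-Y)$, says that changing the sign of one of two
independent random variables multiplies their Ruzsa distance by at most~$3$.
We replace $3$ by $2$:
$$h(X+Y)+\tfrac12h(X)+\tfrac12h(Y)\le 2h(X-Y).$$
This constant was previously known for identically distributed summands.
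We then prove that $2$ is not optimal either: the inequality holds with an
absolute constant strictly smaller than $2$. In particular, neither constant
in the {\em doubling-difference inequality} is sharp, which answers a question
of Makkuva and Wu. We also bound $|h(X+Y)-h(X-Y)|$ by a geometric mean of two
mutual informations. All of these bounds hold for discrete entropy on any
abelian group as well. For cardinalities of sumsets, by contrast, we show that
the exponent $3$ is best possible.
\end{abstract}

{\small\noindent{\bf Keywords ---}
Differential entropy, Shannon entropy, Ruzsa distance, sum-difference
inequality, data processing, common information}

\section{Introduction}

\subsection{Motivation}

For finite subsets $A,B$ of an abelian group, Ruzsa's sum-difference bound
\cite{Ruz96} reads
\begin{equation}\label{eq:sets}
|A+B|\,|A|\,|B|\le|A-B|^3.
\end{equation}
Its entropy analog was proved by Tao \cite{Tao10} for discrete random
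variables, and by Kontoyiannis and Madiman \cite[Theorem~3.7]{KM14} for
continuous ones. For independent $X,Y$, write
$$\dist(X,Y)=h(X-Y)-\tfrac12h(X)-\tfrac12h(Y)$$
for their {\em Ruzsa distance}. The inequality is then
\begin{equation}\label{eq:old}
\dist(X,-Y)\le3\,\dist(X,Y).
\end{equation}
It has since been extended to more general groups \cite{MK18} and to dependent
random variables \cite{LN}, and it is a standard tool; see, e.g.,
\cite{GGMT,GGK}. To our knowledge, the constant $3$ has not been improved.

More is known when $X,X'$ are independent and identically distributed (i.i.d.).
With
$$\Delta_+=h(X+X')-h(X),\qquad\Delta_-=h(X-X')-h(X),$$
the doubling-difference inequality \cite[Theorem~3.5]{KM14} states that
\begin{equation}\label{eq:olddd}
\tfrac12\Delta_-\le\Delta_+\le2\Delta_-.
\end{equation}
In the version of (\ref{eq:olddd}) for sets, both constants are sharp. For the
first this goes back to Hennecart, Robert and Yudin \cite{HRY}, and for the
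second it was recently shown by Lin and Li \cite{LL}. Makkuva and Wu
\cite[Section~2]{MW} raised the question of whether they are sharp for entropy.

These facts suggest that $2$ might be the right constant in (\ref{eq:old}).
We prove that (\ref{eq:old}) does hold with constant $2$, and then that the
best constant is smaller still.

\subsection{Outline of main results}

Our main result, Theorem~\ref{thm:main}, is that for all independent $X,Y$,
$$\dist(X,-Y)\le(2-\epsilon)\,\dist(X,Y),$$
where $\epsilon>0$ is an absolute constant. Our value, $\epsilon=2^{-700}$, is
of interest only because it is positive.

The proof has two stages. In Section~\ref{s:two} we obtain the constant $2$ by
a short data processing argument. It is a special case of
Theorem~\ref{thm:four}: If $X,Y,U,U'$ are independent, then
$$|h(X+U)-h(X-U)|+|h(Y+U')-h(Y-U')|\le2\,\dist(X,Y),$$
and this inequality is sharp. The same method gives, in
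Theorem~\ref{thm:geom},
$$|h(X+Y)-h(X-Y)|\le\sqrt{2\,I(X-Y;X)\,I(X-Y;Y)},$$
where (\ref{eq:old}) gives the {\em sum} of the two mutual informations. In
Theorem~\ref{thm:dd} it gives $\Delta_+\le\frac{15}8\Delta_-$.

In Section~\ref{s:strict} we analyze near-equality in the first stage and show
that it cannot occur. Consequently, both bounds in (\ref{eq:olddd}) can be
improved:
$$\frac{1}{2-\epsilon}\,\Delta_-\le\Delta_+\le\frac{15}{8}\,\Delta_-.$$

Section~\ref{s:examples} contains examples. We show there that the exponent $3$
in (\ref{eq:sets}) is optimal, so these improvements have no counterpart for
sets. We do not determine the best constant in (\ref{eq:old}); our results
place it between $21/17$ and $2-\epsilon$.

Two of our tools come from earlier work. Resampling $(X,Y)$ given their sum or
difference is the device used in \cite{Tao10,KM14} to prove (\ref{eq:old}) and
the entropic Balog-Szemer\'edi-Gowers lemma; see also \cite{GGMT,Goh}. The use
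of repeated conditionally independent copies as a substitute for common
information is borrowed from the work of Zhang and Yeung \cite{ZY} and
Mat\'u\v{s} \cite{Mat} on non-Shannon inequalities.

\section{Elementary Bounds and Preliminaries}\label{s:prelim}

All entropies in our statements are assumed to exist and be finite. The
theorems of Sections~\ref{s:two} and~\ref{s:strict} are stated for continuous
random variables, which may take values in $\RL^n$. Each also holds, with $H$
in place of $h$, for discrete random variables in an arbitrary abelian group.
We prove the discrete versions and then appeal to the following result.

\begin{theorem}[Makkuva and Wu {\cite[Theorems 1 and 2, Remark 2]{MW}}]
\label{thm:MW}
Let $(m_{ij})$ be an integer matrix in which the entries of each row have
greatest common divisor $1$, and let $\alpha_i$ be real numbers with
$\sum_i\alpha_i=0$. The inequality
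$\sum_i\alpha_i\,h(\sum_jm_{ij}X_j)\le0$ holds for all independent continuous
$X_j$ in $\RL^n$ if and only if it holds, with $H$ in place of $h$, for all
independent $X_j$ in $\IN^n$. The same is true if prescribed groups of the
$X_j$ are required to be identically distributed.
\end{theorem}

All our bounds are inequalities of this form, or follow from such inequalities.
Accordingly, {\em in all proofs the random variables are discrete}. Every
auxiliary variable we construct has finite entropy.

For independent $X,Y,Z$ we will use the Ruzsa triangle inequality and the
Kaimanovich-Vershik inequality (see \cite{Tao10,KV} and
\cite[Lemmas~3.3 and~3.4]{KM14}):
\begin{align}
H(X-Y)+H(Z)&\le H(X+Z)+H(Y+Z),\label{eq:tri}\\
H(X+Y+Z)+H(Z)&\le H(X+Z)+H(Y+Z).\label{eq:KV}
\end{align}
Like any linear entropy inequality, these may be applied conditionally on
another variable and then averaged.

We call $R'$ a {\em conditionally independent version} of $R$ given $S$ if
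$(R',S)\sim(R,S)$ and, given $S$, the variable $R'$ is independent of everything
constructed before it.

\begin{lemma}\label{lem:elem}
{\em (i)} If $U$ is independent of $(W,\Omega)$, then
$I(U;W+U|\Omega)=I(U;W+U,\Omega)$, and
\begin{equation}\label{eq:side}
I(U;W+U|\Omega)-I(U;W+U)=I(\Omega;W|W+U)=I(\Omega;W)-I(\Omega;W+U).
\end{equation}
In particular, conditioning on $\Omega$ increases $I(U;W+U)$ by an amount
between $0$ and $I(\Omega;W)$.

{\em (ii)} If $R_1,\dots,R_k$ are conditionally i.i.d.\ given $(U,S)$, then
\begin{equation}\label{eq:sub}
I(U;R_1,\dots,R_k|S)\le k\,I(U;R_1|S).
\end{equation}
For $k=2$ this can be written as
\begin{equation}\label{eq:sub2}
I(U;S,R_1,R_2)\le2I(U;S,R_1)-I(U;S).
\end{equation}
\end{lemma}

\begin{proof}
For (i), use $I(U;\Omega)=0$, the chain rule, the identity
$I(U;\Omega|W+U)=I(W;\Omega|W+U)$, and the Markov chain $\Omega\to W\to W+U$.
For (ii), the left side of (\ref{eq:sub}) equals
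$H(R_1,\dots,R_k|S)-kH(R_1|U,S)$, and the first term is at most $kH(R_1|S)$.
\end{proof}

Since $Y$ may be replaced by $-Y$, it is equivalent to bound $H(X-Y)$ in terms
of $H(X+Y)$, and we will do so in the proofs. For independent $X,Y$ put
\begin{equation}\label{eq:abcd}
a=I(Y;X+Y),\quad b=I(X;X+Y),\quad c=H(X-Y)-H(X+Y),\quad d=\frac{a+b}2.
\end{equation}
Then $H(X)-H(Y)=b-a$ and $I(Y;X-Y)=a+c$. Also $\dist(X,-Y)=d$ and
$\dist(X,Y)=d+c$. Thus (\ref{eq:old}) amounts to $c\le2d$, and our aim is
$c\le(1-\epsilon)d$. Exchanging $X$ and $Y$ exchanges $a$ and $b$ and leaves
$c$ and $d$ unchanged.

\section{Sum-Difference Bounds via Couplings}\label{s:two}

\subsection{The sum-difference inequality with constant 2}

\begin{theorem}[Four-variable sum-difference inequality]\label{thm:four}
If $X,Y,U,U'$ are independent, then:
$$|h(X+U)-h(X-U)|+|h(Y+U')-h(Y-U')|\le2\,\dist(X,Y).$$
\end{theorem}

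Taking $U\sim Y$ and $U'\sim X$ gives:

\begin{corollary}\label{cor:two}
If $X,Y$ are independent, then:
$$h(X+Y)\le2h(X-Y)-\tfrac12h(X)-\tfrac12h(Y).$$
Equivalently, $\dist(X,-Y)\le2\,\dist(X,Y)$.
\end{corollary}

In the notation (\ref{eq:abcd}), the corollary says that $c\le d$. The theorem
rests on two lemmas. The first converts a difference into a sum.

\begin{lemma}\label{lem:flip}
Let $(V,W)$ be an arbitrary pair, let $T=W-V$, and let $U$ be independent of
$(V,W)$. Then:
\begin{align}
I(U;V-U)+I(W;T+U)&\le I(U;T+U)+I(W;T),\label{eq:flip1}\\
I(U;T+U)+I(V;T|T+U)+I(V;W+U)&=I(U;W+U)+I(V;W).\label{eq:flip2}
\end{align}
\end{lemma}

\begin{proof}
Since $V-U=W-(T+U)$, data processing and (\ref{eq:side}) give
$$I(U;V-U)\le I(U;T+U,W)=I(U;T+U)+I(W;T)-I(W;T+U),$$
which is (\ref{eq:flip1}). The pairs $(T+U,V)$ and $(W+U,V)$ determine each
other, so $I(U;T+U,V)=I(U;W+U,V)$. Expanding both sides by (\ref{eq:side})
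gives (\ref{eq:flip2}).
\end{proof}

By a {\em coupling for $X$} we mean a pair $(V,W)$, independent of $(X,Y)$,
with $V\sim W\sim X$. We associate with it the quantities
$$T=W-V,\qquad\iota=I(V;W),\qquad\sigma=I(V;T)=I(W;T);$$
the last equality holds because $H(V|T)=H(W|T)$. Adding (\ref{eq:flip1}) and
(\ref{eq:flip2}), and doing the same with $-U$ in place of $U$, shows that for
every $U$ independent of $X$,
\begin{equation}\label{eq:asym}
|H(X+U)-H(X-U)|\le\iota+\sigma.
\end{equation}
We call $\eta=\iota+\sigma-c$ the {\em excess} of the coupling. Taking $U=Y$
and keeping two of the terms just discarded, we obtain
\begin{equation}\label{eq:excess}
0\le I(V;W+Y)+I(V;T|T+Y)\le\eta.
\end{equation}
Also, (\ref{eq:flip2}) gives
\begin{equation}\label{eq:TY}
I(Y;T+Y)+I(V;T|T+Y)\le a+\iota.
\end{equation}

The second lemma supplies couplings for which $\iota+\sigma$ is small. Let
$(X_1,Y_1)$ be a copy of $(X,Y)$, let $Z=X_1+Y_1$, and let $(X_2,Y_2)$ be a
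conditionally independent version of $(X_1,Y_1)$ given $Z$. We take all of these
to be independent of $(X,Y)$. We call $(X_1,X_2)$ and $(Y_1,Y_2)$ the
{\em canonical couplings} for $X$ and $Y$, and write $\iota_X,\sigma_X$ and
$\iota_Y,\sigma_Y$ for the associated quantities. Note that $X_2-X_1=Y_1-Y_2$.

\begin{lemma}\label{lem:canon}
The canonical couplings satisfy
\begin{equation}\label{eq:canon}
\sigma_X+\iota_Y\le a,\qquad\sigma_Y+\iota_X\le b,
\end{equation}
and
\begin{equation}\label{eq:meet}
I(Y;Z+Y|Y_1,Y_2)\le2a-I(Y;Z+Y).
\end{equation}
\end{lemma}

\begin{proof}
By data processing, and since $X_2$ is independent of $Y_2$,
$$a=I(Y_1;Z)\ge I(Y_1;X_2,Y_2)=\iota_Y+I(Y_1,Y_2;X_2)
\ge\iota_Y+I(Y_1-Y_2;X_2)=\iota_Y+\sigma_X.$$
The second bound in (\ref{eq:canon}) follows by symmetry. Next, $Y_1,Y_2$ are
conditionally i.i.d.\ given $(Y,Z+Y)$, and
$I(Y;Z+Y,Y_1)=I(Y;X_1+Y,Y_1)=a$. So (\ref{eq:meet}) follows from
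(\ref{eq:sub2}).
\end{proof}

\noindent{\em Note.} The sum of the two bounds in (\ref{eq:canon}) is an
entropy form of the Cauchy-Schwarz inequality for additive energy. Essentially
the same computation occurs in proofs of the entropic
Balog-Szemer\'edi-Gowers lemma \cite{Tao10,GGMT}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Apply (\ref{eq:asym}) to each of the canonical couplings. By (\ref{eq:canon}),
the left side in the theorem is at most
$\iota_X+\sigma_X+\iota_Y+\sigma_Y\le a+b=2\,\dist(X,-Y)$.
That side is unchanged when $Y$ is replaced by $-Y$, and the result follows.
\end{proof}

\subsection{Summands of different sizes}

When one of $I(X-Y;X)$ and $I(X-Y;Y)$ is much smaller than the other,
Corollary~\ref{cor:two} can be improved by an unbounded factor. For unbalanced
estimates of a related kind for sets, see \cite{GHR}.

\begin{theorem}[Geometric mean bound]\label{thm:geom}
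If $X,Y$ are independent, then for every integer $k\ge2$:
$$h(X+Y)-h(X-Y)\le\frac{k-1}2\,I(X-Y;Y)+\frac1k\,I(X-Y;X).$$
Consequently,
$$|h(X+Y)-h(X-Y)|\le\sqrt{2\,I(X-Y;X)\,I(X-Y;Y)}.$$
\end{theorem}

The proof uses the following way of extending a coupling by one canonical step.

\begin{lemma}\label{lem:compose}
Let $(V,W)$ be a coupling for $X$ with quantities $\iota,\sigma$ and excess
$\eta$. Then there is a coupling for $X$ with quantities $\iota^*\le\eta$ and
$\sigma^*\le\sigma+\sigma_X$.
\end{lemma}

\begin{proof}
Add to $W$ a fresh copy $\tilde Y$ of $Y$, and generate $W^*$ from
$W+\tilde Y$ according to the conditional law of $X$ given $X+Y$. Then
$V\to W\to W^*$ is a Markov chain and $(W,W^*)\sim(X_1,X_2)$. For the coupling
$(V,W^*)$, data processing and (\ref{eq:excess}) give
$\iota^*\le I(V;W+\tilde Y)\le\eta$. With $T^*=W^*-W$,
$$\sigma^*=I(V;T+T^*)\le I(V;T)+I(V,T;T^*)=\sigma+I(W;T^*)=\sigma+\sigma_X.
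\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Start from the canonical coupling and apply Lemma~\ref{lem:compose} repeatedly.
This produces couplings with $\iota_1=\iota_X$, $\sigma_j\le j\sigma_X$ and
$\iota_{j+1}\le\iota_j+j\sigma_X-c$. Summing over $1\le j\le k-1$ and using
$\iota_k\ge0$,
\begin{equation}\label{eq:chain}
(k-1)c\le\iota_X+\binom k2\sigma_X.
\end{equation}
Adding $c\le\iota_Y+\sigma_Y$ and using (\ref{eq:canon}) gives
$kc\le\binom k2a+b$. This is the first claim, with $-Y$ in place of $Y$.

For the second claim we may assume $a\le b$. If $a=0$, let $k\to\infty$.
Otherwise take $k=\lceil\sqrt{2b/a}\,\rceil\ge2$, so that $(k-1)a/2$ and $b/k$
are both at most $\sqrt{ab/2}$. In either case $c\le\sqrt{2ab}$. Finally,
$-c\le a\le\sqrt{2ab}$, because $H(X-Y)\ge H(X)$. The same deduction applies to
differential entropy.
\end{proof}

\subsection{The doubling and difference constants}

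\begin{theorem}\label{thm:dd}
If $X,X'$ are i.i.d., then:
$$h(X+X')-h(X)\le\frac{15}8\,\big[h(X-X')-h(X)\big].$$
\end{theorem}

\begin{proof}
Take $Y=-X'$, so that $a=b=d=\Delta_-$ and $c=\Delta_+-\Delta_-$. We must show
that $c\le7d/8$. Since $(X,Y)\sim(-Y,-X)$, we have $\iota_X=\iota_Y$ and
$\sigma_X=\sigma_Y$. So (\ref{eq:chain}) with $k=3$ and (\ref{eq:canon}) give
\begin{equation}\label{eq:dd1}
2c\le\iota_X+3\sigma_X\le3d-2\iota_X.
\end{equation}
Let $\Omega=(Y_1,Y_2)$. We have $H(Z,\Omega)=2H(X,Y)-H(Z)=3H(X)-d$ and
$H(\Omega)=2H(X)-\iota_X$, so $H(Z|\Omega)=H(X)-d+\iota_X$. Let $Y'$ be another
independent copy of $Y$. By (\ref{eq:KV}), applied conditionally on $\Omega$,
$$H(X)+d+c=H(Y+Y')\le H(Z+Y+Y'|\Omega)\le2I(Y;Z+Y|\Omega)+H(Z|\Omega).$$
Now $I(Y;Z+Y)\ge H(Y_1+Y)-H(Z)=c$, so (\ref{eq:meet}) gives
$I(Y;Z+Y|\Omega)\le2d-c$. Substituting, $3c\le2d+\iota_X$. Adding twice this
inequality to (\ref{eq:dd1}) yields $8c\le7d$.
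\end{proof}

\section{The Constant 2 Is Not Optimal}\label{s:strict}

\begin{theorem}[Improved sum-difference inequality]\label{thm:main}
Let $\epsilon=2^{-700}$. For all independent $X,Y$:
$$\dist(X,-Y)\le(2-\epsilon)\,\dist(X,Y).$$
\end{theorem}

Applying this to $X$ and $-X'$, and recalling Theorem~\ref{thm:dd}, gives:

\begin{corollary}[Improved doubling-difference inequality]
If $X,X'$ are i.i.d.\ and continuous, then:
$$\frac1{2-\epsilon}\le\frac{h(X+X')-h(X)}{h(X-X')-h(X)}\le\frac{15}8.$$
\end{corollary}

\subsection{Couplings with small excess}

By (\ref{eq:excess}), if a coupling has small excess, then $W+Y$ is nearly
independent of $V$. The main step toward Theorem~\ref{thm:main} is to show that
$W+Y$ is nearly independent of the difference $T$ as well.

\begin{proposition}\label{prop:key}
Let $(V,W)$ be a coupling for $X$ with quantities $\iota,\sigma$ and excess
$\eta$, and let $T=W-V$. For all integers $k,N\ge1$:
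$$I(T;W+Y)\le\frac{b+c}N+4^{N+1}\xi,
\qquad\text{where }\ \xi=\frac{b+\sigma}k+(k+2)\eta.$$
\end{proposition}

The proof first conditions on a variable $E$ that makes $V$ and $T$ nearly
independent. It then reveals more and more side information, until what is
revealed says little that is new about $V$. At that point $I(T;V+T+Y)$ can be
bounded in terms of $I(V+T;T+Y)$, which is small. This last comparison is an
approximate instance of Ingleton's inequality.

\begin{proof}
All auxiliary variables in this proof are constructed independently of $Y$.

\medskip\noindent{\em Step 1: The variable $E$.}
Let $E=(V_1,\dots,V_k)$, where $V,V_1,\dots,V_k$ are conditionally i.i.d.\ given
$T$. We write $I_E$ for mutual information conditional on $E$, and set
$$r=I_E(Y;T+Y),\qquad\lambda=a+c-r.$$
By (\ref{eq:sub}) and (\ref{eq:excess}), $I(E;T|T+Y)\le k\eta$. Hence, by
(\ref{eq:side}) and (\ref{eq:TY}),
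\begin{equation}\label{eq:r}
r\le a+\iota+k\eta,\qquad\lambda\ge\sigma-(k+1)\eta.
\end{equation}
Moreover,
\begin{equation}\label{eq:HT}
H(T|E)=H(T+Y|E)-r\ge H(Y)-r.
\end{equation}
Since $H(V,T)=H(V,W)$, we have $H(T)=H(X)+\sigma-\iota$. Together with
(\ref{eq:r}) and (\ref{eq:HT}), this gives $I(T;E)\le b+\sigma+k\eta$. The
quantities
$$I(T;V_j|V_1,\dots,V_{j-1})=H(V_j|V_1,\dots,V_{j-1})-H(V|T)$$
are nonincreasing in $j$, and the first $k$ of them add up to $I(T;E)$.
Regarding $V$ as $V_{k+1}$, we conclude that
\begin{equation}\label{eq:p0}
I_E(T;V)\le\frac{b+\sigma}k+\eta.
\end{equation}

Now let $R\sim X$ have any joint law with $(T,E)$. Apply (\ref{eq:flip1})
conditionally on $E$, to the pair $(R,R+T)$ and with $U=Y$. By
Lemma~\ref{lem:elem}(i), $I_E(Y;R-Y)\ge I(Y;R-Y)=a+c$. Therefore
\begin{equation}\label{eq:growth}
I_E(T;R+T)\ge\lambda\qquad\text{whenever }R\sim X.
\end{equation}
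In particular $I_E(T;W)\ge\lambda$. As $W\to T\to E$ is a Markov chain,
$I_E(T;W)=\sigma-I(E;W)$. So (\ref{eq:r}) gives
\begin{equation}\label{eq:q0}
I(E;W)\le(k+1)\eta,\qquad I_E(T;W)-\lambda\le(k+1)\eta.
\end{equation}

\medskip\noindent{\em Step 2: Refining side information.}
For any $\Omega$ jointly distributed with $(V,W,E)$, define
$$p=I_E(T;V,\Omega),\qquad q=I_E(T;W,\Omega),\qquad e(\Omega)=p+(q-\lambda).$$
By (\ref{eq:growth}), $q\ge\lambda$. By (\ref{eq:p0}) and (\ref{eq:q0}),
$e(\Omega)\le\xi$ when $\Omega$ is constant.

Given $\Omega$, we construct a refinement $\Omega^+$ as follows. Let $T'$ be a
conditionally independent version of $T$ given $(V,\Omega,E)$, and put
$W'=V+T'$, so that $W'\sim X$. Let $T''$ be a conditionally independent version
of $T'$ given $(W',T,\Omega,E)$. Set $\Omega^+=(\Omega,T',T'')$. We claim that
\begin{equation}\label{eq:four}
e(\Omega^+)\le4e(\Omega).
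\end{equation}
Write $p^+,q^+$ for the quantities associated with $\Omega^+$. By the choice of
$T'$,
\begin{equation}\label{eq:p}
I_E(T;W',\Omega,T')=I_E(T;V,\Omega,T')=p.
\end{equation}
So (\ref{eq:sub2}) gives $p^+=I_E(T;W',\Omega,T',T'')\le2p$.

Next let $S=W'+T=W+T'$. The variables $T',T''$ are conditionally i.i.d.\ given
$(T,S,\Omega,E)$. Applying (\ref{eq:sub2}) again,
$$q^+=I_E(T;S,\Omega,T',T'')\le2I_E(T;S,\Omega,T')-I_E(T;S,\Omega).$$
For the first term,
$$I_E(T;S,\Omega,T')=q+I_E(T;T'|W,\Omega)\le q+I_E(T';V,T,\Omega)=q+p.$$
For the second, (\ref{eq:growth}) with $R=W'$ gives
$I_E(T;S,\Omega)\ge\lambda$. Thus $q^+-\lambda\le2(q-\lambda)+2p$, and
(\ref{eq:four}) follows.

\medskip\noindent{\em Step 3: A bound in terms of the entropy decrement.}
Let
$$\theta(\Omega)=I_E(V;T',T''|\Omega)=H(V|E,\Omega)-H(V|E,\Omega^+).$$
We claim that
\begin{equation}\label{eq:ingleton}
I(T;W+Y)\le\theta(\Omega)+2e(\Omega)+(k+1)\eta.
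\end{equation}
The pairs $(T,W)$, $(T',W')$ and $(T'',W')$ have the same conditional law given
$(E,\Omega)$. Since $W'+Y=V+(T'+Y)$,
\begin{align*}
I_E(T;W+Y|\Omega)&=I_E(T'';W'+Y|\Omega)\\
&\le I_E(T'';T'+Y|\Omega)+I_E(T'';V|T'+Y,\Omega)\\
&\le I_E(T'';T'+Y|\Omega)+\theta(\Omega).
\end{align*}
Because $T''$ is generated from $(W',T,\Omega,E)$, data processing and
(\ref{eq:p}) give
\begin{align*}
I_E(T'';T'+Y|\Omega)&\le I_E(W';T'+Y|\Omega)+I_E(T;T'+Y|W',\Omega)\\
&\le I_E(W;T+Y|\Omega)+p.
\end{align*}
Now apply (\ref{eq:flip1}) conditionally on $(E,\Omega)$, and use
Lemma~\ref{lem:elem}(i) twice:
\begin{align*}
I_E(W;T+Y|\Omega)&\le I_E(Y;T+Y|\Omega)+I_E(W;T|\Omega)-I_E(Y;V-Y|\Omega)\\
&\le r+I_E(\Omega;T)+I_E(W;T|\Omega)-(a+c)\;=\;q-\lambda.
\end{align*}
The last three displays show that
$I_E(T;W+Y|\Omega)\le\theta(\Omega)+e(\Omega)$. Finally, by the chain rule and
data processing,
$$I(T;W+Y)\le I(E;W)+I_E(T;\Omega)+I_E(T;W+Y|\Omega).$$
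Here $I(E;W)\le(k+1)\eta$ by (\ref{eq:q0}), and
$I_E(T;\Omega)\le p\le e(\Omega)$. This proves (\ref{eq:ingleton}).

\medskip\noindent{\em Step 4: Iteration.}
For every $\Omega$, by (\ref{eq:HT}),
\begin{align*}
H(V|E,\Omega)\ge H(V|W,E,\Omega)=H(T|E)-q
&\ge H(Y)-(a+c)-(q-\lambda)\\
&\ge H(X)-(b+c)-e(\Omega).
\end{align*}
Let $\Omega_0$ be constant and let $\Omega_{n+1}=\Omega_n^+$. By
(\ref{eq:four}), $e(\Omega_n)\le4^n\xi$. The decrements telescope, so
$$\sum_{n=0}^{N-1}\theta(\Omega_n)=H(V|E)-H(V|E,\Omega_N)\le b+c+4^N\xi.$$
Hence $\theta(\Omega_n)\le(b+c)/N+4^N\xi$ for some $n<N$. For this $n$,
(\ref{eq:ingleton}) gives
$$I(T;W+Y)\le\frac{b+c}N+\big(4^N+2\cdot4^{N-1}+1\big)\xi,$$
which implies the stated bound.
\end{proof}

\subsection{Ruling out near-equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $c\le(1-\epsilon)d$. By Corollary~\ref{cor:two} we have
$c\le d$, so we may assume that $d>0$. Put
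$$\delta=2^{-700}d,\qquad\rho=d/40,$$
and suppose, for a contradiction, that $c\ge d-\delta$. We will construct a
coupling with $\iota+\sigma<c$, contrary to (\ref{eq:excess}).

\medskip\noindent{\em Step 1: One of $\sigma_X,\sigma_Y$ is at most about $d/2$.}
By (\ref{eq:canon}), the excesses of the two canonical couplings add up to at
most $2d-2c$. Both are nonnegative, so each is at most $2\delta$. Also,
$b+c\le3d$ and $b+\sigma_X\le2d$. Let $D=X_2-X_1=Y_1-Y_2$.
Proposition~\ref{prop:key}, with $N=150$ and $k=2^{320}$, gives
$$I(D;X_2+Y)\le\frac d{50}+2^{302}\big(2^{-319}+2^{-378}\big)d\le\rho.$$
By (\ref{eq:side}),
$$\sigma_X=I(D;X_2)=I(D;X_2+Y)+I(Y;X_2+Y,D)-a.$$
The pair $(X_2+Y,D)$ is a function of $(Z+Y,Y_1,Y_2)$. So (\ref{eq:meet}) gives
the first of the following bounds, and exchanging $X$ and $Y$ gives the second:
$$\sigma_X\le\rho+a-I(Y;Z+Y),\qquad\sigma_Y\le\rho+b-I(X;Z+X).$$
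The triangle inequality (\ref{eq:tri}) says that
$I(X;Z+X)+I(Y;Z+Y)\ge c$. Hence
$\sigma_X+\sigma_Y\le2\rho+2d-c\le2\rho+d+\delta$. Exchanging $X$ and $Y$ if
necessary, we may assume that
\begin{equation}\label{eq:half}
\sigma_X\le\tfrac12(d+\delta)+\rho.
\end{equation}

\medskip\noindent{\em Step 2: A coupling with small $\iota$ and small excess.}
Apply Lemma~\ref{lem:compose} to the canonical coupling for $X$. We obtain a
coupling $(V,W)$ with
\begin{equation}\label{eq:second}
\iota\le2\delta,\qquad\sigma\le d+\delta+2\rho,\qquad\eta\le4\delta+2\rho.
\end{equation}

\medskip\noindent{\em Step 3: A coupling with small $\sigma$ and small excess.}
Let $T=W-V$, let $(V',W')$ be a conditionally independent version of $(V,W)$
given $T$, and put $\Omega=(V,V')$. By (\ref{eq:side}), (\ref{eq:sub}),
(\ref{eq:TY}) and (\ref{eq:excess}),
$$I(Y;W+Y|\Omega)=I(Y;T+Y|\Omega)\le I(Y;T+Y)+2I(V;T|T+Y)\le a+\iota+\eta.$$
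Apply Corollary~\ref{cor:two} to $W$ and $-Y$, conditionally on $\Omega$, and
subtract $H(W|\Omega)$ from both sides:
$$I(Y;W-Y|\Omega)\le2I(Y;W+Y|\Omega)+\tfrac12\big[H(W|\Omega)-H(Y)\big].$$
The left side is at least $a+c$, and the bracket equals $b-a-I(W;\Omega)$.
Rearranging and using (\ref{eq:second}),
$$I(W;\Omega)\le2(d-c)+4(\iota+\eta)\le26\delta+8\rho.$$
Now consider the coupling $(W',W)$. Its difference $W-W'=V-V'$ is a function of
$\Omega$, and $I(W';W)\le I(T;W)=\sigma$. Its quantities therefore satisfy
$$\sigma'\le26\delta+8\rho,\qquad\iota'\le d+\delta+2\rho,\qquad
\eta'\le28\delta+10\rho.$$

\medskip\noindent{\em Step 4: The contradiction.}
Apply Lemma~\ref{lem:compose} to $(W',W)$. By (\ref{eq:excess}) and
(\ref{eq:half}), the resulting coupling satisfies
$$d-\delta\le c\le\iota^*+\sigma^*\le\eta'+\sigma'+\sigma_X
\le\frac d2+19\rho+55\delta=\frac{39}{40}\,d+55\delta.$$
Thus $d\le2240\,\delta$, which is false.
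\end{proof}

\section{Lower Bounds and Comparison with Sumsets}\label{s:examples}

We give two discrete examples. By Theorem~\ref{thm:MW}, their conclusions apply
to differential entropy too.

First, the factor $2$ in Theorem~\ref{thm:four} cannot be reduced. Take $Y$
constant, so that $2\,\dist(X,Y)=H(X)$. Let $X$ and $U$ be Bernoulli with
parameters $s$ and $t$, where $0<t<1$. As $s\to0$,
$$H(U+X)-H(U)\sim tH(X),\qquad H(U-X)-H(U)\sim(1-t)H(X).$$
So $|H(X+U)-H(X-U)|/H(X)\to|1-2t|$, which tends to $1$ as $t\to0$.

Second, let $X,X'$ be i.i.d.\ and uniform on $\{1,2,4,\dots,2^7\}$. Their sum
determines the pair up to order, and their difference determines it unless
$X=X'$. Hence $\Delta_+=\frac{17}8\log2$ and $\Delta_-=\frac{21}8\log2$. The
best constant $C$ in $\dist(X,-Y)\le C\,\dist(X,Y)$ therefore satisfies
$$\frac{21}{17}\le C\le2-2^{-700}.$$
Its exact value remains open.

Finally, we show that the exponent in (\ref{eq:sets}) cannot be lowered. The
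construction is a two-set variant of that of Lin and Li \cite{LL}.

\begin{proposition}
For every integer $K\ge2$ there are subsets $A,B$ of a finite abelian group
with
$$\frac{|A-B|}{\sqrt{|A||B|}}\le4K\qquad\text{and}\qquad
\frac{|A+B|}{\sqrt{|A||B|}}\ge\frac{K^3}2.$$
\end{proposition}

\begin{proof}
Choose $n$ with $(7/6)^n\ge K^2$. Let $L=(\IN/7\IN)^n$ and
$S=\{1,2,4\}^n\subset L$, so that $S-S=L$ and $|S+S|=6^n$. Let
$\Gamma=(\IN/K\IN)^4$, and write $\Gamma_i$ and $\Gamma_{ij}$ for the subgroups
supported on the indicated coordinates. In $L\times\Gamma$, define
$$A=(L\times\Gamma_1)\cup(S\times\Gamma_{23}),\qquad
B=(L\times\Gamma_2)\cup\big((-S)\times\Gamma_{14}\big).$$
Both sets have between $7^nK$ and $2\cdot7^nK$ elements. The sumset contains
$(S-S)\times\Gamma$, so $|A+B|=7^nK^4$. The difference set is the union of
$L\times\Gamma_{12}$, $L\times\Gamma_{14}$, $L\times\Gamma_{23}$ and
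$(S+S)\times\Gamma$. So $|A-B|\le3\cdot7^nK^2+6^nK^4\le4\cdot7^nK^2$.
\end{proof}

\end{document}
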